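# Optimal Cramér-Rao bounds and their stability for the $q$-deformed Schrödinger equation

Claude

*Autonomous unpublished manuscript*

## Abstract

We strengthen the Cramér-Rao bound of the $q$-deformed Schrödinger equation beyond its known tight form, which is saturated by gamma densities. The new bounds contain the Bhattacharyya angle $\theta$ between the density and the gamma family. Let $\gamma$ be the deformation parameter and $k=(1+\gamma\langle x\rangle)^2/(\gamma\Delta x)^2$. In an explicit region of strong deformation we prove that the deformed Fisher information obeys the optimal inequality
$$\frac{(\Delta x)^2}{(1+\gamma\langle x\rangle)^2}\ge\frac1{I_q}+\frac{\tan^2\theta}{\gamma^2}.$$
Near saturation, this inequality holds if and only if $k<4$. The best local stability constant is found for every $k$. It is elementary up to $k=4$ and is fixed by a hypergeometric equation beyond that value. An optimal bound for mixtures of stationary states of any potential is also derived and illustrated with the infinite square well.

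## 1. Introduction

The Fisher information (FI) connects statistical inference with quantum mechanics. It limits the precision of estimators through the Cramér-Rao bound, and its variation produces the Bohm potential [1]. Once such a bound and its minimizers are known, one may ask how much additional information a state must carry when it differs from all the minimizers.

This question also arises for position-dependent effective masses, which describe, for instance, inhomogeneous semiconductors [2]. Costa Filho *et al.* [3] obtained a system of this kind from nonadditive translations, and its harmonic oscillator was identified with the Morse oscillator [4]. For this system, da Costa and Gomez [5] introduced a deformed FI, recovered the Bohmian formalism from it, and proved a deformed Cramér-Rao bound. Complexity measures [6], coherent states [7] and the ordering of the kinetic operator [8] were examined later. The bound of [5] is not tight in general. Its tight version is the Fisher form of the uncertainty relation in [3,7], and amounts to a classical characterization of the gamma distribution [9].

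For constant mass, remainders in the uncertainty principle have been studied by Mandilara and Cerf [10], McCurdy and Venkatraman [11], and Fathi [12]. Cazacu *et al.* [13] found a sharp one by combining a square identity with a Poincaré inequality. Recently, Do *et al.* [14] used Laguerre expansions to extend this to the $L^2$ Caffarelli-Kohn-Nirenberg inequalities. In the present setting, their estimates control a distance with the extra weight $1+\gamma x$. That weight suppresses the probability near the singularity of the mass, which turns out to govern the optimal bound at strong deformation.

Starting from the method of [13], in this paper we measure distance in the physical Hilbert space and allow both parameters of the gamma family to vary. We obtain an explicit remainder for all states, Eqs. (14) and (15), and prove that the first of these is optimal. We then determine the best local stability constant for every deformation, Eqs. (28) and (32), and the exact threshold $k=4$ for the validity of (14) near saturation. We also solve the corresponding problem for mixtures with prescribed weights, Eq. (17).

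Section 2 collects the known facts that we need. Section 3 contains the explicit bounds, and Section 4 is concerned with the stability constant and the threshold. The infinite well is treated in Section 5, and Section 6 closes with a summary and open questions.

## 2. Review of the $q$-deformed Fisher information

Take the mass $m(x)=m_0/(1+\gamma x)^2$ on the half-line $1+\gamma x>0$, where $\gamma=(1-q)/\xi\neq0$ and $\xi$ is a length. If $\Psi$ is the wave function, the field $\Phi_q=\sqrt{1+\gamma x}\,\Psi$ satisfies [3,5]
$$i\hbar\,\partial_t\Phi_q=-\frac{\hbar^2}{2m_0}\mathcal D_\gamma^2\Phi_q+V\Phi_q,\qquad \mathcal D_\gamma=(1+\gamma x)\partial_x.\tag{1}$$
With $\varrho_q=|\Phi_q|^2$, the FI and the Cramér-Rao bound of [5] are
$$I_q=\int\frac{(\mathcal D_\gamma\varrho_q)^2}{\varrho_q}\,\frac{dx}{1+\gamma x},\tag{2}$$
$$I_q(\Delta x)^2\ge1+2\gamma\langle x\rangle.\tag{3}$$

We use the variables $y=1+\gamma x$ and $u=\ln y$, and write $D=d/du$. The amplitude $\phi=\sqrt{\varrho_q/|\gamma|}$ is normalized in $L^2(\mathbb R,du)$. We put $\mu_j=\int y^j\phi^2du$ and
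$$J=\frac{I_q}{\gamma^2}=4\int(D\phi)^2du,\qquad k=\frac{(1+\gamma\langle x\rangle)^2}{\gamma^2(\Delta x)^2},\qquad r=\frac{\mu_1^2}{\mu_2}=\frac{k}{k+1}.\tag{4}$$
Thus small $k$ means strong deformation on the scale of the state. A *state* will be a normalized nonnegative $\phi\in H^1(\mathbb R)$ with $\mu_2<\infty$. Amplitudes that vanish at the walls of a well are extended by zero.

The gamma densities in $y$ correspond to the translates of
$$g_\kappa(u)=\Gamma(\kappa)^{-1/2}\,y^{\kappa/2}e^{-y/2},\qquad\kappa>0,\tag{5}$$
for which $J=k=\kappa$. The Bhattacharyya angle between a state and this family is defined by
$$\cos\theta=\sup_{\kappa>0,\;u_0\in\mathbb R}\int\phi(u)\,g_\kappa(u-u_0)\,du.\tag{6}$$
Equivalently, $\sin\theta$ is the $L^2$ distance from $\phi$ to the positive multiples of the gamma amplitudes.

Given $\kappa$, write $\phi=fg_\kappa$, and let $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(g_\kappa^2du)$. Expanding the square and integrating by parts gives
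$$4\|Df\|^2=\int[2D\phi+(y-\kappa)\phi]^2du=J+\mu_2-2(\kappa+1)\mu_1+\kappa^2.\tag{7}$$
A translation in $u$ rescales $y$ and leaves $J$, $k$ and $\theta$ unchanged. We may therefore arrange that $\mu_2=(\kappa+1)\mu_1$, and then
$$4\|Df\|^2=J-r(\kappa+1)^2+\kappa^2.\tag{8}$$
For $\kappa=k$, the densities $\phi^2$ and $g_k^2$ have the same $\mu_1$ and $\mu_2$, and (8) reads $4\|Df\|^2=J-k$. This gives the known tight bound [7,9]
$$I_q(\Delta x)^2\ge(1+\gamma\langle x\rangle)^2,\quad\text{that is,}\quad J\ge k.\tag{9}$$
It implies (3), and equality holds only for gamma densities. We shall improve on (9).

Equation (7) is the quadratic form of a Morse Hamiltonian, whose spectrum is known [15,4]. The form $\|Df\|^2$ has the simple eigenvalues $n(\kappa-n)$ for integers $0\le n<\kappa/2$, followed by the continuum $[\kappa^2/4,\infty)$. Its min-max levels are therefore
$$\lambda_n(\kappa)=\tfrac14\left[\kappa^2-(\kappa-2n)_+^2\right],\tag{10}$$
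where $a_+=\max\{a,0\}$. The $n$th bound state has amplitude proportional to $y^{\kappa/2-n}e^{-y/2}L_n^{(\kappa-2n)}(y)$, with $\mu_1=\kappa-2n$ and $\mu_2=(\kappa+1)\mu_1$ [7]. Since the ground state is $f=1$,
$$\|Df\|^2\ge\lambda_1(\kappa)\,\|f-(f,1)\|^2.\tag{11}$$
Here $\lambda_1=\kappa^2/4$ for $\kappa\le2$, and $\lambda_1=\kappa-1$ for $\kappa\ge2$.

## 3. Improved Cramér-Rao bounds for the $q$-deformed Schrödinger equation

We first optimize over the reference density in (8). We then construct states that show the optimality of the result, and extend the argument to mixtures.

### 3.1. $q$-Deformed bound with a remainder

By (6), $\|f-(f,1)\|\ge\sin\theta$. Hence (8) and (11) give, for every $\kappa>0$,
$$J\ge r(\kappa+1)^2-\kappa^2+4\lambda_1(\kappa)\sin^2\theta.\tag{12}$$
Suppose first that
$$(1+k)(1+2\sin^2\theta)\le3,\tag{13}$$
which is equivalent to $2\cos^2\theta\ge3r$. Then $\kappa=r/(\cos^2\theta-r)$ lies in $(0,2]$, and (12) becomes
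$$J\ge\frac{r\cos^2\theta}{\cos^2\theta-r}=\frac{k}{1-k\tan^2\theta}.$$
Therefore, *every state in the region (13) satisfies*
$$\boxed{\frac{(\Delta x)^2}{(1+\gamma\langle x\rangle)^2}\ge\frac1{I_q}+\frac{\tan^2\theta}{\gamma^2}}\qquad\text{or, equivalently,}\qquad\frac1r\ge\frac1J+\frac1{\cos^2\theta}.\tag{14}$$

If (13) fails, we take $\kappa+1=(1+k)(1+2\sin^2\theta)>3$. Equation (12) now gives $J\ge k(1+2\sin^2\theta)^2-\sin^22\theta$. Thus *every other state satisfies*
$$I_q(\Delta x)^2\ge(1+\gamma\langle x\rangle)^2\left[(1+2\sin^2\theta)^2-\frac{\sin^22\theta}{k}\right].\tag{15}$$
In their respective regions, both bounds are strictly stronger than (9) whenever $\theta>0$. As $k\to\infty$, the bracket in (15) tends to the factor $(1+2\sin^2\theta)^2$ found in [13] for constant mass.

### 3.2. Optimality by dilution of probability

Near the singularity of the mass, probability can be stored at almost no cost in FI. To make this precise, fix $0\le\chi\in C_c^\infty(0,1)$ with $\int\chi^2=1$, and let
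$$\eta_n(u)=\frac1n\sum_{j=1}^n\chi\!\left(\frac{u+j(n+n^2)}{n}\right).$$
This state is supported on $n$ intervals of length $n$, separated by gaps of length $n^2$. Its values of $J$, $\mu_1$ and $\mu_2$ tend to zero.

Moreover, $\eta_n$ becomes orthogonal to all gamma amplitudes at once. Any such amplitude $g$ is unimodal in $u$. Discard the interval containing the mode, if there is one, and the nearest interval on each side. Each remaining interval has its own adjacent gap, on the side of the mode, where $g$ is at least as large. The remaining intervals thus carry $g^2$-probability at most $1/n$, while the discarded ones carry $\eta_n^2$-probability at most $3/n$. By the Cauchy-Schwarz inequality, $\int\eta_ng\,du\le3/\sqrt n$.

For a state $\phi$ and $0<\alpha<1$, define $\phi_n=[\alpha\phi^2+(1-\alpha)\eta_n^2]^{1/2}$. We have
$$\sqrt\alpha\,\phi\le\phi_n\le\sqrt\alpha\,\phi+\eta_n,\qquad (D\phi_n)^2\le\alpha(D\phi)^2+(1-\alpha)(D\eta_n)^2.$$
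It follows that
$$r[\phi_n]\to\alpha\, r[\phi],\qquad\cos^2\theta[\phi_n]\to\alpha\cos^2\theta[\phi],\qquad\limsup J[\phi_n]\le\alpha J[\phi].\tag{16}$$
By the intermediate value theorem, a change of the mixing weight by $o(1)$ makes the first relation an exact equality for large $n$.

Now prescribe $k>0$ and $\theta>0$ with $k\tan^2\theta<1$. Apply (16) to $\phi=g_\kappa$, with $\alpha=\cos^2\theta$ and $\kappa=r/(\cos^2\theta-r)$. The resulting states have the prescribed $k$, their angles tend to $\theta$, and $\limsup J\le k/(1-k\tan^2\theta)$.

Hence *equality in (14) is approached at every point of the region (13)*. No continuous function of $k$ and $\theta$ gives a better lower bound for $J$ there.

### 3.3. $q$-Deformed bound for mixtures of stationary states

Let $\phi_0,\dots,\phi_{N-1}\in H^1(\mathbb R)$ be real and orthonormal, with finite $\mu_2$. They may change sign, and can be bound states of any potential in (1). The density $\phi_n^2$ has $J_n=4\int(D\phi_n)^2du$. Given probabilities $p_0\ge\dots\ge p_{N-1}>0$, set
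$$\bar I_q/\gamma^2=\bar J=\sum_np_nJ_n.$$
In this subsection $r$, $k$, $\langle x\rangle$ and $\Delta x$ refer to the total density $\sum p_n\phi_n^2$.

We average (7) and make one common translation, as in (8). Ky Fan's principle [16] bounds the sum of a form over $j$ orthonormal vectors from below by the sum of its first $j$ min-max levels. Since the weights decrease, it gives $\sum p_n\|Df_n\|^2\ge\sum p_n\lambda_n(\kappa)$. Therefore
$$\boxed{\bar J\ge\max_{\kappa>0}\Big[r(\kappa+1)^2-\sum_np_n(\kappa-2n)_+^2\Big].}\tag{17}$$

The bracket increases at $\kappa=0$ and tends to $-\infty$. Its maximum is therefore attained at a point where
$$r(\kappa+1)=\sum_np_n(\kappa-2n)_+.$$
For this $\kappa$, take $\phi_n$ to be the $n$th Morse bound state when $2n<\kappa$. For the other indices take disjoint bumps that widen and recede to $u=-\infty$. Their $J$, $\mu_1$, $\mu_2$ and overlaps with the bound states tend to zero, so orthonormalization does not affect the limit. The mixture has $\mu_1\to r(\kappa+1)$ and $\mu_2\to r(\kappa+1)^2$, and each $\|Df_n\|^2$ tends to $\lambda_n(\kappa)$. Thus *(17) is optimal for every $r$ and every choice of weights*.

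For equal weights, use $(\kappa-2n)_+^2\le(\kappa-2n)^2$ and choose $\kappa+1=N(k+1)$. The result is
$$\bar I_q(\Delta x)^2\ge N^2(1+\gamma\langle x\rangle)^2-\frac{N^2-1}{3}\gamma^2(\Delta x)^2.\tag{18}$$
When $k>1-1/N$, the first $N$ Morse states give equality. Equation (17) is a deformed counterpart of the mixed-state uncertainty relations of Bastiaans and of Dodonov and Man'ko, discussed in [17].

## 4. Optimal stability of the $q$-deformed Cramér-Rao bound

We now find the best coefficient of $\sin^2\theta$ near saturation. Following the strategy of Bianchi and Egnell [18], we remove the directions tangent to the family of minimizers. These directions are not eigenfunctions of the Morse Hamiltonian, so the answer cannot be read from (10) and a further spectral problem must be solved.

### 4.1. Laguerre formulation

Let $\mathcal T=\operatorname{span}\{1,u,y\}$. The positive multiples of gamma amplitudes are exactly the square-integrable functions $e^\sigma g_\kappa$ with $\sigma\in\mathcal T$. We decompose $f$ orthogonally as
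$$f=c+\tau+h,\qquad c=(f,1),\quad\tau\in\mathcal T,\quad\tau\perp1,\quad h\perp\mathcal T.$$

The Laguerre polynomials $L_n=L_n^{(\kappa-1)}(y)$ form an orthogonal basis, with $\|L_n\|^{-2}=\omega_n=n!/(\kappa)_n$. Here $(\kappa)_n$ is the Pochhammer symbol. The adjoint of $D$ is $D^*=-D+y-\kappa$, and the Laguerre recurrences give
$$DL_n=nL_n-(n+\kappa-1)L_{n-1},\qquad D^*L_n=nL_n-(n+1)L_{n+1}.\tag{19}$$
Let $\Pi$ be the orthogonal projection onto $\operatorname{span}\{1,y\}$, and let $\mathcal P$ be the space of polynomials $w(y)$ with $\Pi w=0$. Define
$$\Lambda_0(\kappa)=\inf_{0\ne w\in\mathcal P}\frac{\|D^*w\|^2}{\|w\|^2}.\tag{20}$$

By (19), a vector $v$ is orthogonal to $D^*\mathcal P$ exactly when $n(v,L_n)$ is constant for $n\ge2$. Such vectors form a space of dimension at most three. This space contains $\mathcal T$, because $D\mathcal T=\operatorname{span}\{1,y\}$. Thus $D^*\mathcal P$ is dense in $\mathcal T^\perp$. For $w\in\mathcal P$ we have $(h,D^*w)=((1-\Pi)Df,w)$, and taking the supremum over $\|D^*w\|=1$ gives
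$$\Lambda_0(\kappa)\|h\|^2\le\|(1-\Pi)Df\|^2.\tag{21}$$

To compute (20), put $w_n=(w,L_n)$, so that $w_0=w_1=0$ and $\|w\|^2=\sum\omega_nw_n^2$. Then
$$\|D^*w\|^2=\sum_{n\ge2}\omega_n[nw_n-(n+\kappa-1)w_{n-1}]^2=\sum_{n\ge2}\omega_nw_n(Mw)_n,$$
where
$$(Mw)_n=(\kappa-1)w_n+(n+1)^2(w_n-w_{n+1})+n(n+\kappa-1)(w_n-w_{n-1}).\tag{22}$$
Recurrences of this type, and their ${}_3F_2$ solutions, occur in the theory of associated continuous dual Hahn polynomials [19]. We derive what is needed directly.

We use the standard method of positive supersolutions. Let $W_1\ge0$ and $W_n>0$ for $n\ge2$. Estimating each cross term by
$$2w_nw_{n+1}\le\frac{W_{n+1}}{W_n}w_n^2+\frac{W_n}{W_{n+1}}w_{n+1}^2,$$
we obtain
$$\|D^*w\|^2\ge\sum_{n\ge2}\omega_n\frac{(MW)_n}{W_n}w_n^2+\frac{4W_1}{\kappa W_2}w_2^2.\tag{23}$$

### 4.2. Evaluation of the stability constant

Put $E(t)=(1+t)(\kappa-1-t)$. For $W_n=\Gamma(n+1-b)/\Gamma(n+1-b-t)$, substitution in (22) gives
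$$\frac{(MW)_n}{W_n}=E(t)+t\left[\frac{b(b+\kappa-1)}{n-b}-\frac{(b+t)^2}{n+1-b-t}\right].\tag{24}$$

*The case $\kappa\le4$.* Choose $t=\kappa/2-1$, so that $E(t)=\kappa^2/4$. If $\kappa\le2$, take $b=0$. The last term of (24) is then $-t^3/(n+1-t)\ge0$. If $2\le\kappa\le4$, take $b=1$. That term is again nonnegative, since $0\le t\le1$ and $\kappa\ge(1+t)^2$. In both ranges $\Lambda_0\ge\kappa^2/4$.

In the second range $W_1/W_2=(4-\kappa)/2$. Since $(D^*w,L_2)=2w_2$, Eq. (23) also yields
$$\|D^*w\|^2\ge\frac{\kappa^2}{4}\|w\|^2+\frac{4-\kappa}{2\kappa}(D^*w,L_2)^2,\qquad2\le\kappa\le4.\tag{25}$$

*Estimates for $\kappa>4$.* Let $b\in(0,1)$ solve $b^2+(\kappa+3)b=8$, and take $t=2-b$. Then $W_1=0$, and the bracket in (24) equals
$$\frac{4(2-b)}{n-b}-\frac4{n-1}\ge0\qquad(n\ge2).$$
Hence $\Lambda_0\ge E(2-b)=3\kappa-17+9b$.

For an upper bound, we may use any sequence with $w_0=w_1=0$ and $w_n=n^t+O(n^{t-1})$, where $t<\kappa/2-1$. Indeed, $\omega_n=O(n^{1-\kappa})$, and $nw_n-(n+\kappa-1)w_{n-1}=O(n^t)$ holds uniformly under smooth cutoffs at $n\sim R$. Both norms in (20) then converge as $R\to\infty$, and summation by parts leaves no term at infinity.

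For $w_n=n-1$ $(n\ge1)$ we have $(Mw)_n=(2\kappa-4)w_n+\kappa-4$. Gauss's sum $\sum_{n\ge0}(j+1)_n/(\kappa)_n=(\kappa-1)/(\kappa-j-2)$, with $j=0,1,2$, gives
$$\sum_{n\ge2}\omega_nw_n=\frac{2}{(\kappa-2)(\kappa-3)},\qquad\sum_{n\ge2}\omega_nw_n^2=\frac{2(\kappa+2)}{(\kappa-2)(\kappa-3)(\kappa-4)}.$$
Consequently,
$$3\kappa-17<\Lambda_0(\kappa)\le2\kappa-4+\frac{(\kappa-4)^2}{\kappa+2}<\frac{\kappa^2}{4},\qquad\kappa>4.\tag{26}$$
The upper estimate equals $3\kappa-14+36/(\kappa+2)$, which is less than $E(2)=3\kappa-9$ when $\kappa\ge6$. Thus $\Lambda_0<E(t_1)$ for all $\kappa>4$, where $t_1=\min\{2,\kappa/2-1\}$.

*Exact value for $\kappa>4$.* Write $n^{\underline s}=n!/\Gamma(n+1-s)$. Equation (24) with $b=0$ says that $Mn^{\underline s}=E(s)n^{\underline s}-s^3n^{\underline{s-1}}$. For $1\le t<t_1$ and $n\ge1$, define
$$W_n(t)=\sum_{j\ge0}\frac{(-t)_j^3}{j!\,(\kappa-1-2t)_j}\,n^{\underline{t-j}}=n^{\underline t}\;{}_3F_2\!\left(\begin{matrix}-t,\,-t,\,-t\\ \kappa-1-2t,\;n+1-t\end{matrix};1\right).\tag{27}$$
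The terms are $O(j^{-\kappa-n-1})$, locally uniformly in $t$. Since $E(t-j)-E(t)=-j(\kappa-2-2t+j)$, the action of $M-E(t)$ on a partial sum telescopes, with remainder $O(j^{1-\kappa-n})$. Therefore $(MW)_n=E(t)W_n$ for $n\ge2$.

For $j\ge1$ we have $(n+1-t)_j\ge\frac{n+1-t}{2-t}(2-t)_j$. Comparison with the series for $n=1$ then shows that $W_n(t)=n^t[1+O(1/n)]$, locally uniformly in $t$.

At $t=1$, all the numbers $W_n=n-1/(\kappa-3)$ are positive. If they stayed positive throughout $[1,t_1)$, Eq. (23) would give $\Lambda_0\ge E(t_1)$, which we have excluded. So there is a first $t_*\in(1,t_1)$ at which some $W_n$ vanishes, all of them being nonnegative.

A zero at $n\ge2$ would force $W_{n\pm1}=0$ by (22), and then the whole sequence would vanish, contrary to its asymptotics. Hence $W_1(t_*)=0$ and $W_n(t_*)>0$ for $n\ge2$. Equation (23) now gives $\Lambda_0\ge E(t_*)$, and using $W(t_*)$ as a trial sequence gives the reverse inequality.

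We are thus led to define
$$\boxed{\Lambda(k)=\begin{cases}k^2/4,&0<k\le4,\\(1+t_*)(k-1-t_*),&k>4,\end{cases}}\tag{28}$$
where $t_*$ is the smallest root greater than one of
$${}_3F_2\!\left(\begin{matrix}-t,\,-t,\,-t\\ k-1-2t,\;2-t\end{matrix};1\right)=0.\tag{29}$$
We have proved that $\Lambda_0\ge\Lambda$, with equality for $k>4$.

### 4.3. $q$-Deformed bound with the optimal constant

To return from $\mathcal T$ to the gamma family, we need a Taylor estimate that is uniform for $\kappa\ge2$. Let
$$Y=\frac{y-\kappa}{\sqrt\kappa},\qquad Z=y-\kappa-\kappa\ln\frac y\kappa\ge0.$$
Then $1$, $Y$ and $Z-(Z,1)$ form an orthogonal basis of $\mathcal T$. Their squared norms are $1$, $1$ and $\kappa^2\psi_1(\kappa)-\kappa>1/2$, where $\psi_1$ is the trigamma function. Direct integration gives
$$(e^{sY},1)\le e^{s^2}\quad(|s|\le\sqrt\kappa/2),\qquad(e^{Z/2},1)=\left(\frac{2\kappa}{e}\right)^{\kappa/2}\frac{\Gamma(\kappa/2)}{\Gamma(\kappa)}.$$
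The last quantity is bounded, by Stirling's formula. By the Cauchy-Schwarz inequality, $(e^{|\sigma|/6},1)$ is then uniformly bounded over unit vectors $\sigma\in\mathcal T$. Since $|e^\sigma-1-\sigma|\le\sigma^2e^{|\sigma|}$, there is an absolute constant $C_0\ge1$ such that
$$\|e^\sigma-1-\sigma\|\le C_0\|\sigma\|^2\qquad(\sigma\in\mathcal T,\ \|\sigma\|\le1/C_0,\ \kappa\ge2).\tag{30}$$

If $\|\tau+h\|\le1/(2C_0)$, then $c\ge1/2$, and comparing $f$ with $ce^{\tau/c}$ gives
$$\sin\theta\le\|h\|+2C_0\|\tau\|^2.\tag{31}$$
Otherwise, $\sin\theta\le\|\tau+h\|\le2C_0\|\tau+h\|^2$.

Now take $\kappa=k$ and set $\epsilon^2=(J-k)/(4\Lambda(k))$. For $k\le2$, Eq. (11) gives $\sin\theta\le\epsilon$ directly. For $k\ge2$, Eq. (21) gives $\|h\|\le\epsilon$. Also $\Lambda\le3\lambda_1$ by (26) and (28), so (11) gives $\|\tau+h\|^2\le3\epsilon^2$.

In all cases $\sin\theta\le\epsilon+C\epsilon^2$ with $C=6C_0$, and hence $\epsilon\ge\sin\theta/(1+C\sin\theta)$. Therefore, *with an absolute constant $C$, every state satisfies*
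$$\boxed{I_q(\Delta x)^2\ge(1+\gamma\langle x\rangle)^2\left[1+\frac{4\Lambda(k)}{k}\,\frac{\sin^2\theta}{(1+C\sin\theta)^2}\right].}\tag{32}$$

It remains to show that $\Lambda(k)$ cannot be increased. For $k\le4$, this follows from the states of Section 3.2 on letting $\theta\to0$.

For $k>4$, fix $\Lambda'>\Lambda(k)$ and choose $w\in\mathcal P$ with $\|D^*w\|^2<\Lambda'\|w\|^2$. Let $v$ be the solution of $Dv=w$ with $(v,1)=0$. It is orthogonal to $D^*1$ and $D^*y$, and hence to $1$, $y$ and $y^2$. From
$$\|w\|^2=(v,D^*w)\le\operatorname{dist}(v,\mathcal T)\,\|D^*w\|$$
we get $\|Dv\|^2<\Lambda'\operatorname{dist}(v,\mathcal T)^2$. Cut off $v$ at large $|u|$, and restore the three orthogonality relations with small multiples of fixed test functions. The strict inequality survives, so we may assume $v\in C_c^\infty(\mathbb R)$.

For small $s>0$, the states $f_sg_k$ with $f_s=(1+2sv)^{1/2}$ have the same $\mu_1$ and $\mu_2$ as $g_k$, and
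$$J-k=4s^2\|Dv\|^2+O(s^3).$$
Any $e^\sigma$ that is at least as close to $f_s$ as the constant $1$ obeys $\|e^\sigma-1\|=O(s)$. Then $\sigma\to0$ in measure, and hence in norm because $\mathcal T$ is finite-dimensional. By (30), $\|\sigma\|=O(s)$ and $\|f_s-e^\sigma\|=\|sv-\sigma\|+O(s^2)$. Thus $\sin\theta\ge s\operatorname{dist}(v,\mathcal T)-O(s^2)$.

Combining this with (32), we conclude that *among the states with any fixed $k>0$,*
$$\liminf_{J\downarrow k}\frac{J-k}{\sin^2\theta}=4\Lambda(k).\tag{33}$$
By (26), the coefficient $4\Lambda(k)/k$ in (32) tends to $12$ at weak deformation, whereas (15) supplies only $4$.

### 4.4. Threshold for the optimal inequality

Finally, we determine when (14) holds near saturation, with no error term. Put $d=J/k-1$ and choose
$$\kappa=J/r-1=k+(k+1)d.$$
Equation (8) gives $4\|Df\|^2=\kappa(\kappa-J)=\kappa d$. With this choice, (14) is equivalent to $\kappa^2\sin^2\theta\le4\|Df\|^2$. For $\kappa\le2$ this follows from (11).

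Suppose that $2\le\kappa<4$. For $z=D^*w$ with $w\in\mathcal P$, Eq. (25) gives
$$2(h,z)=2((1-\Pi)Df,w)\le\frac{4}{\kappa^2}\|(1-\Pi)Df\|^2+\|z\|^2-\frac{4-\kappa}{2\kappa}(z,L_2)^2.$$
We let $z\to h$, and note from (19) that $\|\Pi Dh\|^2=4(h,L_2)^2/\kappa$. Since $4/\kappa^2\ge(4-\kappa)/8$, we obtain
$$\frac{4}{\kappa^2}\|Df\|^2\ge\|h\|^2+\frac{4-\kappa}{8}\left(\|\Pi Dh\|^2+\|\Pi Df\|^2\right)\ge\|h\|^2+\frac{4-\kappa}{16}\|\tau\|^2.\tag{34}$$
The last step uses $D\tau=\Pi Df-\Pi Dh$ and $\|D\tau\|\ge\|\tau\|$, the latter by (11).

Assume now that
$$k<4,\qquad\frac Jk-1\le\left(\frac{4-k}{192\,C_0}\right)^2.\tag{35}$$
Then $4-\kappa\ge(4-k)/2$. If $\kappa\ge2$, Eq. (11) gives $\|\tau+h\|\le\sqrt d\le(4-\kappa)/(96C_0)$. Squaring (31), we find
$$\sin^2\theta\le\|h\|^2+6C_0\|\tau+h\|\,\|\tau\|^2\le\|h\|^2+\frac{4-\kappa}{16}\|\tau\|^2.$$
Together with (34), this proves (14) under the condition (35).

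Conversely, (14) implies $J-k\ge k^2\sin^2\theta$. For $k>4$ we have $4\Lambda(k)<k^2$, so (33) provides violations arbitrarily close to saturation.

For $k=4$, start from such a violation with $k'>4$, where both $k'$ and $J$ are close to $4$. Dilute it by (16) until $r=4/5$. In the limit, $r$ and $\cos^2\theta$ are multiplied by $\alpha$, and $J$ by at most $\alpha$. The second form of (14) therefore remains violated, while $J$ stays as close to $4$ as desired.

We conclude that *(14) holds for all states with a given $k$ and sufficiently small $J-k$ if and only if $k<4$*, that is, if and only if $2|\gamma|\Delta x>1+\gamma\langle x\rangle$.

## 5. Application: confinement in an infinite square well

Let the particle be confined to $0\le x\le L$, with $1+\gamma L>0$. Consider the gamma density having the same mean and variance as the state, and let $P_{\rm out}$ be the probability that it assigns to the exterior of the well. The Cauchy-Schwarz inequality gives $(f,1)^2\le1-P_{\rm out}$. Equations (8) and (11), with $\kappa=k$, then yield
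$$I_q(\Delta x)^2\ge(1+\gamma\langle x\rangle)^2\left[1+\frac{4\lambda_1(k)}{k}P_{\rm out}\right].\tag{36}$$
The correction is strictly positive and depends only on $\gamma$, $L$, $\langle x\rangle$ and $\Delta x$.

Put $\ell=\ln(1+\gamma L)$. The stationary amplitudes are $\sqrt{2/|\ell|}\,\sin(n\pi u/\ell)$ for $u$ between $0$ and $\ell$, with $n\ge1$ [5]. They have
$$J_n=\frac{4\pi^2n^2}{\ell^2},\qquad\mu_j=\frac{e^{j\ell}-1}{j\ell}\,\frac{J_n}{J_n+j^2}.\tag{37}$$
For the equal mixture of the first $N$ levels,
$$\bar J=\frac{2\pi^2(N+1)(2N+1)}{3\ell^2},\qquad k\to k_\infty=\left(\frac\ell2\coth\frac\ell2-1\right)^{-1}\quad(N\to\infty).$$
The lower bounds on $\bar J$ given by (3) and (9) stay bounded, so they account for only a fraction $O(N^{-2})$ of the true value. The fraction accounted for by (18) tends instead to
$$\frac{3\ell^2}{4\pi^2}\left(k_\infty-\frac13\right).\tag{38}$$
This equals $9/\pi^2\approx0.912$ in the limit $\gamma L\to0$, and about $0.907$ at $\gamma L=1$, although (18) uses no information about the potential.

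## 6. Conclusions

We have added an explicit remainder to the tight form of the deformed Cramér-Rao bound. In the region (13) it gives the exact lower boundary of the FI in terms of the mean, the variance and the angle to the gamma family. Near saturation, the same inequality holds precisely for $k<4$, and the best stability constant is given by (28) for every deformation. For mixtures, the bound (17) is optimal for all weights and deformations.

The threshold separates two ways of leaving the gamma family at least cost. For $k\le4$, the optimal constant is approached by moving probability towards the singularity of the mass. For $k>4$, it is approached through the normalizable mode (27).

We have not determined the optimal boundary far from saturation outside (13), where (15) and (32) hold but are not claimed to be exact. Nor have we optimized the constant $C_0$. It would also be of interest to know whether other deformed derivatives show a similar threshold.
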